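# Localized and ballistic phases of the Harper model under polychromatic time-perturbation: stability and critical lines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations indicate that the Harper model, modulated by $M\ge3$ frequencies, becomes diffusive as the perturbation strength $\epsilon$ grows. We prove that a nonzero strength is needed. For every $M$, every potential strength $V\neq1$, small $\epsilon$ and most frequencies, the spreading is at most a power of $\log t$ if $V>1$ and ballistic if $V<1$, for all times. In the limit $\hbar\to0$, and on time scales of any power of $1/\hbar$, we locate both critical curves exactly: they are the lines $\epsilon\sqrt M=|V-1|$.

## I. Introduction

The Harper model is localized when its potential strength $V$ exceeds the self-dual value $V_c=1$, and it spreads wave packets ballistically when $V<V_c$ [1–3]. Much less is known when the potential oscillates in time.

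Yamada and Ikeda [4] modulated it with $M$ incommensurate frequencies and strength $\epsilon$. For $M\ge3$ they observed a localization-diffusion transition (LDT) at a strength $\epsilon_c$ and a ballistic-diffusion transition (BDT) at a strength $\epsilon_b$, and they drew a schematic phase diagram. However, finite-time data cannot exclude that the localized and ballistic phases are transients for every $\epsilon>0$. Nor do they give a formula for the critical curves.

The rigorous results known to us do not cover this model. Those of Refs. [5,6] concern strongly disordered lattices with a drive that decays in space, and Ref. [7] concerns strong disorder and one frequency. The closest is due to Shi and Wang [8], who treat quasi-periodic potentials. They need small hopping, a time-dependent term that decays in space, and freedom to vary the spatial frequency. For $M=1$ and $V>1$, experiment [9] and numerics [10] suggest that a slow drive delocalizes only when the instantaneous potential strength crosses $V_c$.

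The purpose of this paper is to settle two parts of the phase diagram by proof. First, both phases survive a weak drive for all times, for every $M$ and arbitrarily close to the self-dual point. The drive acts on the whole lattice, and the spatial frequency is fixed at the golden mean. Second, for $\hbar\to0$ we determine where each phase ends, at finite $\epsilon$. This proves the criterion of Refs. [9,10] on super-polynomial time scales, and extends it to all $M$ and to the ballistic side. We do not prove normal diffusion beyond the critical curves.

Section II defines the model. Section III treats weak driving, and Sec. IV derives the critical lines. Section V summarizes the results. The longer arguments are in the appendices.

## II. Model

We study $i\hbar\,\partial_t\psi=H(t)\psi$ with $\psi(0)=\delta_0$ and

$$H(t)=-\Delta+2g(t)\cos(\beta n+\theta),\qquad g(t)=V+\frac{\epsilon}{\sqrt M}\sum_{i=1}^M\cos(\omega_it+\varphi_i).\tag{1}$$

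Here $\Delta\psi(n)=\psi(n+1)+\psi(n-1)$, $\beta=2\pi Q$, $Q=(\sqrt5-1)/2$ and $V\ge0$. This is the model of Ref. [4]. The mean square displacement (MSD) is

$$m_2(t)=\Big\langle\sum_nn^2|\psi(n,t)|^2\Big\rangle_\theta ,$$

where $\langle\cdot\rangle_\theta$ is the uniform average over $\theta$. The diffusion index is $\alpha=\lim\log m_2/\log t$. Because the hopping is bounded,

$$\sum_n n^4|\psi(n,t)|^2\le C(1+t/\hbar)^4.\tag{2}$$

The letters $C$ and $c$ denote positive constants that may change from line to line.

The dual Hamiltonian is $\tilde H(t)=g(t)\Delta-2\cos(\beta n+\theta)$. Let $\tilde U$ be its propagator, and let a prime denote $\partial_\theta$. The Aubry transform (Appendix A) and Duhamel's formula give

$$m_2(t)=\big\langle\|\tilde U'(t)\delta_0\|^2\big\rangle_\theta,\qquad \tilde U^*\tilde U'=-\frac i\hbar\int_0^t\tilde U(s)^*\tilde H'\,\tilde U(s)\,ds,\tag{3}$$

with $\tilde H'=2\sin(\beta n+\theta)$.

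## III. Absence of transition at small $\epsilon$

In this section $\hbar=1$. Any other fixed value is absorbed by rescaling $t$ and $\omega$.

**Theorem 1.** *Fix $M\ge1$, $V\neq1$ and a cube $\Omega\subset\mathbb R^M$. There are $\epsilon_0,C>0$ with the following property. For $0<\epsilon<\epsilon_0$, for $\omega\in\Omega$ outside a set of measure at most $1/|\log\epsilon|$, for all $\varphi$ and for all $t\ge1$:*

*(a) If $V>1$, then $\sum_nn^2|\psi(n,t)|^2\le[\log(t/\epsilon)]^C$ for every $\theta$. In particular $\alpha=0$.*

*(b) If $0\le V<1$, there is a group velocity $v_g$ such that*

$$\Big|\frac{\sqrt{m_2(t)}}{t}-v_g\Big|\le\frac{[\log(t/\epsilon)]^C}{\sqrt t},\qquad|v_g-v_g^{(0)}|\le\epsilon^{1/4},$$

*where $v_g^{(0)}>0$ is the velocity of the static model. In particular $\alpha=2$.*

The bound in (a) cannot be replaced by a constant. Even the static model has purely continuous spectrum for some $\theta$ [11].

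### A. Confinement on the frequency lattice

Put $d=M+1$ and write $x=(n,k)\in\mathbb Z\times\mathbb Z^M$. Let $|x|$ be the maximum norm, and let $\Lambda_r(x)$ be the cube $\{y:|y-x|\le r\}$. Expanding in Fourier modes $e^{ik\cdot\varphi}$ gives the quasi-energy operator

$$K(\theta)=\omega\cdot k+\hat a\,\Delta+2\hat b\cos(\beta n+\theta).$$

We use $H$ when $V>1$, so that $(\hat a,\hat b)=(-1,\hat g)$. We use $\tilde H$ when $V<1$, so that $(\hat a,\hat b)=(\hat g,-1)$. Here $\hat g=V+\frac{\epsilon}{2\sqrt M}\sum_i(S_i+S_i^*)$, and $S_i$ shifts $k_i$.

The vector $e^{-itK}\delta_0$, evaluated at $\varphi+\omega t$, is the wave function with initial phase $\varphi$.

Define the scales $L_0=\lfloor|\log\epsilon|\rfloor$ and $L_{j+1}=L_j^a$, with $a=100d^3$. Appendix C proves the following.

**Proposition.** *For small $\epsilon$ and $\omega$ outside a set of measure at most $1/|\log\epsilon|$, the following holds for all $j$, $\theta$ and $x$. With $L=L_j$ and $N=L_{j+1}$,*

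$$\big\|\mathbf 1_{\Lambda_N(x)^c}\,e^{-itK(\theta)}\delta_x\big\|\le e^{-L^2}\qquad(|t|\le e^{2L}).\tag{4}$$

*The same is true, with the same scales, for the undriven model.*

Given $t\ge1$, we take the least $j$ with $2t\le e^{2L_j}$. Then $N\le[\log(t/\epsilon)]^{a^2}$.

We also need a simple interpolation fact, valid for large $L$.

**(I)** If a vector-valued function of $\varphi$ has Lipschitz constant at most $e^{3L}$ and $L^2$ norm at most $e^{-L^2/2}$, then its norm is everywhere at most $e^{-5L}$.

Otherwise its norm would exceed $e^{-5L}/2$ on a ball of radius $e^{-8L}/2$, contradicting the $L^2$ bound.

### B. Localization side: $V>V_c$

By Duhamel's formula, $\psi(t)$ is $Ct$-Lipschitz in $\varphi$. Thus (4) and (I) give $\|\mathbf 1_{|n|>N}\psi(t)\|\le e^{-5L}$ for every $\theta$ and $\varphi$. The Cauchy–Schwarz inequality and (2) then yield

$$\sum_nn^2|\psi(n,t)|^2\le N^2+Ce^{4L}e^{-5L}.$$

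This proves (a).

### C. Ballistic side: $0\le V<V_c$

By (3), $m_2(t)=t^2\langle\|\xi_t(\theta,\varphi)\|^2\rangle_\theta$, where the Fourier coefficients of $\xi_t$ in $\varphi$ form the vector

$$\xi_t=\frac1t\int_0^te^{isK}K'e^{-isK}\delta_0\,ds .$$

We show that $\xi_t$ converges as $t\to\infty$.

Let $\xi_t^\Lambda$ be the same expression with $K$ replaced by its restriction $K_\Lambda$ to $\Lambda=\Lambda_{2N}(0)$. For $y\in\Lambda_N(0)$ and $|s|\le e^{2L}$, Eq. (4) and Duhamel's formula give

$$\|(e^{isK}-e^{isK_\Lambda})\delta_y\|\le Ce^{2L-L^2}.$$

Since $K'$ is diagonal, it follows that $\|\xi_s-\xi^\Lambda_s\|\le e^{-L^2/2}$ for $s\le 2t$. By (I), this difference is at most $e^{-5L}$ at every $\varphi$.

In an eigenbasis of $K_\Lambda$, the time average multiplies $K'_{il}$ by $(e^{iy}-1)/(iy)$, where $y=t(E_i-E_l)$. The squared modulus of this factor is at most $2/|y|$. Let $\xi_\infty^\Lambda$ be the contribution of the terms with $E_i=E_l$. Lemma 1 of Appendix B gives

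$$\big\langle\|\xi^\Lambda_t-\xi^\Lambda_\infty\|^2\big\rangle_\theta\le\frac2t\Big\langle\sum_{E_i\ne E_l}\frac{|K'_{il}|^2}{|E_i-E_l|}\Big\rangle_\theta\le\frac{4|\Lambda|^2}t .$$

Evaluating at a fixed $\varphi$ costs at most another factor $|\Lambda|$. Hence, for every $\varphi$ and $t\le t'\le2t$,

$$\big\langle\|\xi_t(\theta,\varphi)-\xi_{t'}(\theta,\varphi)\|^2\big\rangle_\theta^{1/2}\le t^{-1/2}[\log(t/\epsilon)]^C .$$

Summing over dyadic times proves convergence and the first estimate in (b).

The same estimate holds for the undriven model, and the driven and undriven vectors $\xi_t$ differ by at most $C\epsilon t$. Comparing them at $t=\epsilon^{-2/3}$ gives the second estimate.

The static velocity is positive [3]. This also follows from Sec. IV C with constant $g$. The proof of (b) is complete, and it includes the free case $V=0$.

## IV. The phase diagram: critical lines for $\hbar\to0$

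We now fix any $\epsilon>0$, any rationally independent frequencies and any $\varphi$, and let $\hbar\to0$.

Let $\ell(t_1,t_2)^2$ be the MSD at time $t_2$ of a packet started on site $0$ at time $t_1$. Appendix A shows that

$$\big|\sqrt{m_2(t_2)}-\sqrt{m_2(t_1)}\big|\le\ell(t_1,t_2)\le\sqrt{m_2(t_1)}+\sqrt{m_2(t_2)}.\tag{5}$$

**Theorem 2.** *Let $M\ge1$, and let $p\ge1$ be any integer.*

*(a) If $\epsilon\sqrt M<V-1$, the packet stays in a region whose size is independent of $\hbar$. For almost every $\theta$,*

$$\lim_{R\to\infty}\ \limsup_{\hbar\to0}\ \sup_{0\le t\le\hbar^{-p}}\ \sum_{|n|>R}|\psi(n,t)|^2=0 .$$

*(b) If $\epsilon\sqrt M<1-V$, the motion is ballistic. For small $\hbar$, $\ell(t_1,t_2)\ge c(t_2-t_1)/\hbar$ whenever $0\le t_2-t_1\le\hbar^{-p}$.*

*(c) If $\epsilon\sqrt M>|V-1|$, both conclusions fail. Two kinds of time interval recur forever: flights with $\ell\ge c/\hbar$, and arrests with $\hbar\ell\to0$. Within a time independent of $\hbar$, a fixed positive part of the $\theta$-averaged probability reaches distances $|n|\ge c/\hbar$.*

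### A. Adiabatic following without a gap

Put $h_\lambda=\lambda\Delta+2\cos(\beta n+\theta)$. Then $H=g\,h_{-1/g}$ and $\tilde H=-h_{-g}$.

For $|\lambda|<1$ the eigenvalues of $h_\lambda$ are not isolated. Nevertheless they never cross as $\lambda$ varies, because each is labelled by a fixed rotation number. The precise statement uses the space $\mathcal S$ of sequences that decay faster than any power, and the full-measure set

$$\mathcal D=\{\theta:\ \mathrm{dist}(2\theta+\beta m,2\pi\mathbb Z)\ge c(\theta)(1+|m|)^{-2}\ \text{for all }m\in\mathbb Z\}.$$

Appendix D shows that, for $\theta\in\mathcal D$, the operator $h_\lambda$ has a normalized eigenvector $u=u_{\theta,\lambda}$, with eigenvalue $E$, such that:

1. $E$ and $u\in\mathcal S$ are $C^\infty$ in $\lambda\in(-1,1)$. The operator $h_\lambda-E$ is invertible on $\mathcal S\cap u^\perp$, and its inverse depends smoothly on $\lambda$.
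2. The current $j=\sum_n|u(n)|^2\sin(\beta n+\theta)$ never vanishes.
3. For fixed $\lambda$ and almost every $\theta$, the vector $\delta_0$ lies in the closed span of the eigenvectors $u_{\theta+\beta l,\lambda}(\cdot-l)$, $l\in\mathbb Z$.

Let $\mathcal H$ denote $H$ or $\tilde H$, on a time interval where $\lambda(t)$ stays in a compact subset of $(-1,1)$. Let $\mathcal U$ be its propagator. We claim that

$$\min_{\chi\in\mathbb R}\|\mathcal U(t,t_1)u(t_1)-e^{i\chi}u(t)\|\le C(\theta,p)\,\hbar\qquad(0\le t-t_1\le\hbar^{-p}).\tag{6}$$

Property 1 allows us to use the usual adiabatic expansion [12]. Put $y=\sum_{l=0}^{p+1}\hbar^ly_l$ and $e=\sum_{l=0}^{p+1}\hbar^le_l$, where $y_0=u$ and $\mathcal Hu=e_0u$. Solve successively

$$(\mathcal H-e_0)y_l=i\dot y_{l-1}+\sum_{m=1}^le_my_{l-m},\qquad y_l\perp u,$$

choosing $e_l$ so that the right side is orthogonal to $u$.

Each $y_l$ is a smooth function of $g$ and finitely many of its derivatives. It is therefore bounded uniformly in time, and

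$$\mathcal Hy-i\hbar\dot y=ey+O(\hbar^{p+2}).$$

Normalizing $y$ changes only the scalar $e$. Taking the scalar product with the normalized $y$ shows that $\mathrm{Im}\,e=O(\hbar^{p+2})$. Thus $y\exp(-\frac i\hbar\int\mathrm{Re}\,e)$ solves the Schrödinger equation up to $O(\hbar^{p+2})$, and Duhamel's formula gives (6).

### B. Localization side

In case (a), $g(t)\ge V-\epsilon\sqrt M>1$ at all times. By property 3, we can approximate $\delta_0$ within any $\delta>0$ by a finite combination of eigenvectors. Each of them obeys (6) and moves in a compact subset of $\ell^2(\mathbb Z)$. So for large $R$ and small $\hbar$, the norm of $\psi(t)$ beyond distance $R$ is at most $2\delta$. This proves (a).

### C. Ballistic side

In case (b), $|g(t)|\le V+\epsilon\sqrt M<1$. By property 2 and continuity, $j$ has one sign and is bounded away from zero. Write $\tilde U=\tilde U(t_2,t_1)$ and $u=u(t_1)$. Equations (3) and (6) give

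$$|\langle u,\tilde U^*\tilde U'u\rangle|\ge c(\theta)(t_2-t_1)/\hbar\qquad\text{for }\hbar<\hbar_0(\theta,p).$$

Put $F(\theta)=\|\tilde U'(\theta)\delta_0\|$. Translation covariance gives $\|\tilde U'\delta_n\|=F(\theta+\beta n)$. Since $|u(n)|\le C(\theta)/(1+n^2)$, we obtain

$$\sum_n\frac{F(\theta+\beta n)}{1+n^2}\ge c(\theta)\,\frac{t_2-t_1}\hbar .$$

The constants $c(\theta)$ and $\hbar_0$ are bounded below on some set of positive outer measure. The $\theta$-average of the left side is at most $C\langle F^2\rangle_\theta^{1/2}=C\ell(t_1,t_2)$. This proves (b).

### D. Between the lines

In case (c), the closure of the range of $g$ is $[V-\epsilon\sqrt M,V+\epsilon\sqrt M]$, and it contains a neighborhood of $1$. By quasi-periodicity, closed intervals with $|g|<1$ and closed intervals with $g>1$ both recur forever.

On an interval $[t_1,t_2]$ of the first kind, Sec. IV C gives $\ell\ge c/\hbar$. By (5), $m_2\ge c/\hbar^2$ at $t_1$ or at $t_2$. At bounded times, Eq. (2) implies

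$$\hbar^2\sum_nn^2|\psi|^2\le\hbar^2R^2+C\Big(\sum_{|n|>R}|\psi|^2\Big)^{1/2}.\tag{7}$$

Taking $R$ to be a small multiple of $1/\hbar$ shows that a fixed positive probability lies beyond $R$. So conclusion (a) fails.

On an interval of the second kind, Sec. IV B applies to the packet started at $t_1$. Equation (7) and dominated convergence give $\hbar\ell\to0$. So conclusion (b) fails, and the theorem is proved.

## V. Summary and discussion

Table I lists the results. They hold for every $M\ge1$.

*Table I. Proved behavior of the driven Harper model.*

| Parameters | Times | Behavior |
|---|---|---|
| $V>1$, small $\epsilon$, most $\omega$ | all | $\alpha=0$ |
| $V<1$, small $\epsilon$, most $\omega$ | all | $\alpha=2$, $v_g\approx v_g^{(0)}$ |
| $\epsilon\sqrt M<V-1$, $\hbar\to0$ | $t\le\hbar^{-p}$ | localized |
| $\epsilon\sqrt M<1-V$, $\hbar\to0$ | $t\le\hbar^{-p}$ | ballistic |
| $\epsilon\sqrt M>\lvert V-1\rvert$, $\hbar\to0$ | $t=O(1)$ | flights and arrests |

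Theorem 1 shows that, away from $V=1$, a weak drive with typical frequencies produces neither normal nor anomalous diffusion. Theorem 2 gives the limiting critical curves

$$\epsilon_c=\frac{V-1}{\sqrt M},\qquad\epsilon_b=\frac{1-V}{\sqrt M}.$$

They meet at the self-dual point, end at a finite $\epsilon_b$ for $V=0$, and open up as $M$ grows. All three features were observed in Ref. [4].

For $M=3$ and $V=0,\ 0.7,\ 1.3$, the lines give $0.58,\ 0.17,\ 0.17$. The values reported in Ref. [4] at $\hbar=1/8$ are about $0.5,\ 0.32,\ 0.4$. The lines are exact only in the limit $\hbar\to0$, and they need not be the infinite-time thresholds at fixed $\hbar$.

The main open problem is to show that the flights between the lines add up to normal diffusion for $M\ge3$. Our results do not distinguish $M\le2$ from $M\ge3$, and the threshold $\epsilon_0$ of Theorem 1 is not explicit.

## Appendix A: Aubry transform

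The map

$$\tilde\psi(m,\vartheta)=\sum_n\big\langle e^{-im\theta-in(\vartheta+\beta m)}\psi(n,\theta)\big\rangle_\theta$$

is unitary. It fixes $\delta_0$, sends $H$ to $\tilde H$, and sends the position operator $X$ to $i\partial_\vartheta$. This proves the first formula in (3).

For a translation-covariant family of operators $A(\theta)$, put $\|A\|_*^2=\langle\|A\delta_0\|^2\rangle_\theta$. Covariance gives $\|A^*\|_*=\|A\|_*$. Hence this norm is unchanged by multiplication with covariant unitaries on either side.

If $U$ is the propagator of $H$, then $\ell(t_1,t_2)=\|[X,U(t_2,t_1)]\|_*$. The Leibniz rule for $U(t_2,0)=U(t_2,t_1)U(t_1,0)$ now gives (5).

## Appendix B: Two lemmas

**Lemma 1.** *Let $B(\theta)$ be a smooth, $2\pi$-periodic Hermitian $q\times q$ matrix with $\|B''\|\le b$ and eigenvalues $E_1\ge\dots\ge E_q$. Then each $E_j'$ has total variation at most $8\pi bq$ over a period, and*

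$$\Big\langle\sum_{E_i\neq E_l}\frac{|B'_{il}|^2}{|E_i-E_l|}\Big\rangle_\theta\le bq^2 .$$

*Proof.* The sum $\Sigma_j=E_1+\dots+E_j$ is the maximum of $\mathrm{tr}\,PB$ over projections $P$ of rank $j$. Hence $\Sigma_j''+bj$ is a positive measure. By periodicity its mass is $2\pi bj$. Since $E_j=\Sigma_j-\Sigma_{j-1}$, the first claim follows.

Wherever $E_j>E_{j+1}$, second-order perturbation theory gives

$$\Sigma_j''+bj\ge2\sum_{i\le j<l}\frac{|B'_{il}|^2}{E_i-E_l}.$$

Every pair of distinct eigenvalues is separated by such a $j$. Integrate and sum over $j$. ∎

**Lemma 2.** *Let $s$ be analytic on $|w-\theta|\le\rho$, with $|s|\le e^X$. Suppose $|s(z_0)|\ge1$ at some point with $|z_0-\theta|\le\rho/8$. If $|z-\theta|\le\rho/8$ and $0<\delta\le\rho/2$, then the mean of $\log|s|$ on the circle $|w-z|=\delta$ is at least $-8X\log(\rho/\delta)$.*

*Proof.* The function $X-\log|s|$ is nonnegative and superharmonic. Let $m(r)$ be its mean on $|w-z|=r$. The Poisson inequality at $z_0$ gives $m(\rho/2)\le3X$. Also $m(3\rho/4)\ge0$, and $m$ is concave in $\log r$. Therefore

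$$m(\delta)\le3X\Big[1+\frac{\log(\rho/2\delta)}{\log(3/2)}\Big]\le8X\log(\rho/\delta).\qquad∎$$

## Appendix C: Proof of the Proposition

The proof is an induction on scales in the tradition of Ref. [13]. Excluding resonances at widely separated distances is an idea of Ref. [14]. The elimination of nonresonant sites follows Ref. [15], and the use of complex zeros follows Ref. [16]. The main new step is the count in Lemma 3, which varies only $\omega$ and keeps $Q$ fixed.

### 1. The inductive statement

A *rectangle* $F$ is a product of integer intervals. Let $K_F$ be the restriction of $K$ to $F$. For real $\sigma$ and complex phase $z$, put $G_F(z)=(K_F(z)-\sigma)^{-1}$. Unless stated otherwise, norms in this appendix are maximum norms and the induced matrix norms. The scale $L$ is always large.

Translating by $(n,k)$ only shifts $z$ by $\beta n$ and $\sigma$ by $-\omega\cdot k$. Since $\hat b$ is definite, $\det(K_F(z)-\sigma)$ is a trigonometric polynomial of degree exactly $|F|$.

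Let $Z_L(x)$ be the set of complex zeros of these determinants, over all rectangles $F\subset\Lambda_L(x)$. It has at most $L^{4d}$ points modulo $2\pi$. Set

$$R=L^{20d},\qquad N=R^{5d^2}=L^a,\qquad\rho=\rho_L=N^{-d-2}.$$

**Statement $\mathcal P(L)$.** For all real $\theta,\sigma$ and all $x$, there is an integer $1\le r\le L$ such that

$$\|G_F(z)\|\le e^L,\qquad\sum_{y:\,|y-x|=r}|G_F(x,y)|\le\frac1L\tag{C1}$$

whenever $F$ is a rectangle with $x\in F\subset\Lambda_r(x)$, $|z-\theta|\le\rho$, and $\mathrm{dist}(z,Z_L(x))\ge\rho^2$.

We call $x$ *resonant* if $\mathrm{dist}(\theta,Z_L(x))\le2\rho$. In that case $K_F(\theta)$ has an eigenvalue within $C\rho$ of $\sigma$ for some rectangle $F\subset\Lambda_L(x)$.

Suppose that (C1) holds at a site $y$ of a rectangle $F$, and that $(K_F(z)-\sigma)u=h$. Solving this equation on $F\cap\Lambda_r(y)$ gives

$$u(y)=\sum_wP(y,w)h(w)+\sum_w\Gamma(y,w)u(w),\tag{C2}$$

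where $\sum_w|P(y,w)|\le e^L$ and $\sum_w|\Gamma(y,w)|\le\frac14$. The two rows are supported within distance $L$ and $L+1$ of $y$, respectively. If $y$ is nonresonant, they are analytic and obey these bounds on the whole disc $|z-\theta|\le\rho$.

### 2. Initial scale

Let $L=L_0$, so that $\epsilon\le e^{-L}$. At $\epsilon=0$, the matrix $K_F-\sigma$ is a direct sum of Harper chains. For $V\ne0$, each is a fixed multiple of $(\Delta-2\kappa\cos(\beta n+z)-E)_I$, where $I$ is an interval and $\kappa=\max(V,1/V)>1$. Let $\chi_I(z)$ be the determinant of the latter matrix.

The Lyapunov exponent satisfies $\gamma(E)\ge\log\kappa$ by Herman's bound. We use the following consequence of the uniform upper bound and the large deviation theorem of Goldstein and Schlag [16]. For $E$ in a bounded set, $|I|\le2L+1$ and $Y=(\log L)^C$,

$$\log|\chi_I(\theta)|\le|I|\gamma(E)+Y\quad\text{for all real }\theta,$$

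$$\log|\chi_I(\theta)|\ge|I|\gamma(E)-Y\quad\text{outside a set of measure }L^{-2}.$$

Since $\chi_I$ has degree $|I|$, the upper bound extends to $|\mathrm{Im}\,z|\le1/L$ with $Y$ replaced by $Y+3$.

Suppose that $|\mathrm{Im}\,z|\le2\rho$ and that $z$ is at distance at least $\rho^3$ from the zeros of $\chi_I$. Apply Lemma 2 to $\chi_Ie^{Y-|I|\gamma}$ on the disc of radius $1/L$ about $\mathrm{Re}\,z$, with $\delta=\rho^3/2$. The mean value property gives $\log|\chi_I(z)|\ge|I|\gamma-(\log L)^C$.

Cramer's rule then bounds the Green function of the chain by

$$\exp\big(\sqrt L-c|n-n'|\big).\tag{C3}$$

For large $|E|$, (C3) follows from a Neumann series. For $V=0$ the dual chain is diagonal, and (C3) follows from $|2\cos(\beta n+z)-E|\ge c\rho^6$.

Now take $r=L$, and let $z$ be as in $\mathcal P(L)$. The undriven determinant on $F$ has $2|F|$ zeros. So some circle about $z$, of radius less than $\rho^2$, stays at distance $\rho^3$ from all of them.

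On this circle (C3) holds, and the drive changes $G_F$ by at most $e^{-L/2}$. Hence (C1) holds on the circle. Since $G_F$ is analytic inside it, the maximum principle gives (C1) at $z$. This proves $\mathcal P(L_0)$.

### 3. Counting resonant sites

**Lemma 3.** *For $\omega$ outside a set of measure $C/R$, the following holds for all $\theta,\sigma,x$. Either $\Lambda_R(x)$ contains at most $L^{6d}$ resonant sites, or $\Lambda_N(x)$ contains at most $R^{2d^2}$.*

*Proof.* For the golden mean, $\mathrm{dist}(\beta n,2\pi\mathbb Z)\ge1/|n|$ when $n\neq0$. So at fixed $k$, each zero makes at most one site of $\Lambda_N(x)$ resonant. Each value of $k$ therefore contributes at most $L^{4d}$ resonant sites.

If both alternatives fail, there are three resonant sites. After a translation they are $x_0=0$, $x_1$ and $x_2$, with

$$|x_1|\le2R,\quad|k_1|>L^2,\qquad|x_2|\le2N,\quad|k_2|>R^{d+3}.$$

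Then there are rectangles $F_i\subset\Lambda_L(x_i)$ such that both matrices

$$K_{F_i}(\theta)\otimes1-1\otimes K_{F_0}(\theta),\qquad i=1,2,\tag{C4}$$

have an eigenvalue of modulus at most $C\rho$. We bound the measure of the set of $\omega$ for which this happens at some $\theta$.

*Reduction to a line.* Let $e_1$ and $e_2$ be coordinate vectors along which $k_1$ and $k_2$ attain their norms. One of the vectors $e=e_1,\ e_2,\ e_1+e_2$ satisfies $|e\cdot k_i|\ge|k_i|/3$ for both $i$.

On a line $\omega=\omega_0+se$, the matrices (C4) take the form $\pm(A_i(\theta)+sD_i)$, with $D_i$ diagonal and $D_i\ge|k_i|/4$. Thus $s$ lies within $\rho$ of an ordered eigenvalue $\mu_i(\theta)$ of the Hermitian matrix

$$B_i=-D_i^{-1/2}A_iD_i^{-1/2},\qquad i=1,2.$$

With $\eta=R^{-d-2}$, we have $\|B_1'\|\le1$, $\|B_1''\|\le1$ and $\|B_2'\|\le\eta$.

There are at most $R^{d+1}$ choices of $(x_1,F_0,F_1,e,\mu_1)$. Fix one. By Lemma 1, the $\theta$-circle splits into at most $R^{d+3}$ arcs, on each of which $\mu_1'$ varies by at most $\eta$. Each arc is either *flat*, meaning $|\mu_1'|\le3\eta$, or *steep*, meaning $|\mu_1'|\ge2\eta$ with constant sign.

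*Flat arcs.* The values of $s$ within $\rho$ of their images have measure at most $6\pi\eta+2\rho R^{d+3}\le20\eta$. This set does not depend on $x_2$. Summing over the choices gives at most $20/R$.

*Steep arcs.* Here $\mu_1-\mu_2$ is monotone, with slope at least $\eta$ in modulus. So $|\mu_1-\mu_2|\le2\rho$ holds only on an interval of length at most $4\rho/\eta$. This excludes a set of $s$ of measure at most $6\rho/\eta$. There are at most $RN^d$ choices of $(x_2,F_2,\mu_2)$, so the total is at most $6R^{3d+7}N^d\rho\le1/R$.

Fubini's theorem, applied to each direction $e$, completes the proof. ∎

We discard these frequencies at every scale $L_j$. Their total measure is at most $CL_0^{-20d}\le1/|\log\epsilon|$.

### 4. From $\mathcal P(L)$ to $\mathcal P(N)$

Fix $\theta,\sigma,x$. By Lemma 3, $\Lambda_r(x)$ contains at most $J$ resonant sites, where $(r,J)$ is $(R,L^{6d})$ or $(N,R^{2d^2})$. In both cases $r\ge J^2L^6$.

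Let $F$ be a rectangle with $x\in F\subset\Lambda_r(x)$, and put $A(z)=K_F(z)-\sigma$.

*Norm bound.* Let $\mathcal R$ be the set of resonant sites of $F$, and let $\iota:\mathbb C^{\mathcal R}\to\mathbb C^F$ be the inclusion. Form matrices $P$ and $\Gamma$ from the rows (C2) at nonresonant sites, with zero rows on $\mathcal R$. For $|z-\theta|\le\rho$, every solution of $A(z)u=h$ satisfies

$$u=(1-\Gamma)^{-1}(Ph+\iota u_{\mathcal R}),\qquad\|(1-\Gamma)^{-1}\|\le2.\tag{C5}$$

If $\mathcal R$ is empty, this gives $\|G_F\|\le2e^L$. Otherwise $\sigma$ is close to an eigenvalue near a site of $F$, so $\|A(z)\|\le CN$.

We have $(2N+1)^dL^{4d}\cdot2\rho^2<\rho/4$. Hence there is a real $z_0$ with $|z_0-\theta|\le\rho/8$, at distance at least $\rho^2$ from $Z_L(y)$ for every $y\in F$. At $z_0$, Eq. (C2) holds at every site of $F$. Therefore $\|A(z_0)^{-1}\|\le2e^L$.

Define the analytic matrix

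$$S(z)=\iota^*A(z_0)^{-1}A(z)(1-\Gamma(z))^{-1}\iota .$$

Its size is at most $J$, and $\|S\|\le e^{2L}$. Moreover $S(z_0)=1$, because $\iota^*\Gamma=0$.

Applying $\iota^*A(z_0)^{-1}A(z)$ to (C5) gives $\|Su_{\mathcal R}\|\le e^{3L}\|h\|$. Cramer's rule and (C5) then give

$$\|G_F(z)\|\le\frac{e^{3JL}}{|\det S(z)|},\qquad|\det S(z)|\le e^{2JL}.$$

Now let $|z-\theta|\le\rho_N$ and $\mathrm{dist}(z,Z_N(x))\ge\rho_N^2$. The function $\log\|G_F\|$ is subharmonic in the open disc of radius $\rho_N^2$ about $z$. Lemma 2, with $s=\det S$ and $\delta=\rho_N^2/2$, yields

$$\log\|G_F(z)\|\le3JL+CJL\log L\le JL^2\le N.\tag{C6}$$

*Decay.* The region $L<|y-x|<r-L$ contains $J+1$ disjoint shells of the form $\big||y-x|-r'\big|\le JL^5$. One of them has no resonant site.

Take $|w-x|=r$ and $u=G_F(z)\delta_w$. Starting from the middle of that shell, we can iterate (C2) at least $JL^4/2$ times. This gives

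$$|u(y)|\le e^{-JL^3}\|u\|\qquad\text{for }\big||y-x|-r'\big|\le1.\tag{C7}$$

The bound (C6) also applies to the rectangle $F\cap\Lambda_{r'}(x)$. Solving the equation there gives

$$|G_F(x,w)|=|u(x)|\le Ce^{2JL^2-JL^3}.$$

The sum over $w$ is less than $1/N$. This proves $\mathcal P(N)$.

### 5. Dynamics

Fix $L=L_j$ and put $\tau=e^{2L}$. For real $\sigma$, let $u=(K(\theta)-\sigma-i/\tau)^{-1}\delta_x$, and choose a resonance-free shell as above.

On the shell, (C2) holds with $h=iu/\tau$. Since $e^L/\tau+1/4\le1/2$, the estimate (C7) holds again.

Let $\chi$ be the indicator function of $\{|y-x|>r'\}$. Then $(K-\sigma-i/\tau)\chi u=[K,\chi]u$, and the right side involves only the sites in (C7). Hence, in $\ell^2$ norms,

$$\|\mathbf 1_{\Lambda_N(x)^c}u\|\le C\tau N^de^{-JL^3}\|u\|\le e^{-L^3}\|u\| .$$

Put $q(t)=\|\mathbf 1_{\Lambda_N(x)^c}e^{-itK}\delta_x\|^2$. Integrating the square of the last inequality over $\sigma$ and using Parseval's identity gives

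$$\int_0^\infty e^{-2t/\tau}q(t)\,dt\le\tau e^{-2L^3}.$$

Since $|\dot q|\le C$, it follows that $q(t)\le Ce^{L-L^3}\le e^{-2L^2}$ for $0\le t\le\tau$. Negative times follow because $K$ is real. This proves (4).

The argument used only $0\le\epsilon\le e^{-L_0}$, so it covers the undriven model as well. ∎

## Appendix D: Eigenvectors as functions of the coupling

Consider the cocycle over $x\mapsto x+\beta$ given by

$$A(x)=\begin{pmatrix}E-2\lambda\cos x&-1\\1&0\end{pmatrix}.$$

Its rotation number lies in $[0,\pi]$. It is continuous in $(\lambda,E)$ and monotone in $E$. It is locally constant in $E$ only off the spectrum, where twice its value belongs to $\beta\mathbb Z+2\pi\mathbb Z$.

For $\theta\in\mathcal D$ there is thus a unique energy $E(\lambda)$ with rotation number $\mathrm{dist}(\theta,2\pi\mathbb Z)$, and it is continuous in $\lambda$. We use two published results.

- If $|\lambda|<1$ and the rotation number lies in $\mathcal D$, the cocycle is analytically conjugate to the constant rotation by that angle. This combines Avila and Jitomirskaya [17] with Eliasson [18].
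- An analytic cocycle that is close enough to this rotation in a fixed strip, and has the same rotation number, is conjugate to it by a map close to the identity in a smaller strip [18,19].

The first result gives an analytic periodic function $w(x)$ such that $W(x)=(w(x),e^{-i\theta}w(x-\beta))^T$ satisfies

$$A(x)W(x)=e^{i\theta}W(x+\beta),$$

with $W$ and $\bar W$ linearly independent. The Fourier coefficients of $w$ form an eigenvector $u$ of $h_\lambda$ with eigenvalue $E$.

This eigenvalue is simple, by the Wronskian argument if $\lambda\ne0$ and because $\theta\in\mathcal D$ if $\lambda=0$. We take $u$ real and normalized. By the second result, it can be chosen continuous in $\lambda$ with values in $\mathcal S$.

**Property 2.** The determinant $\det(W,\bar W)$ is a nonzero constant. Its mean over $x$ equals $2ij$. Hence $j\ne0$.

**Property 1.** Identify sequences in $\mathcal S$ with their Fourier series. By variation of constants, $(h_\lambda-E)y=\zeta$ is solved by $y=c_1w+c_2\bar w$, where

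$$c_1(x+\beta)-c_1(x)=\frac{\zeta\bar w}{2ij},\qquad e^{2i\theta}c_2(x+\beta)-c_2(x)=-\frac{\zeta w}{2ij}.$$

The first equation has a smooth solution when $\zeta\perp u$. The second always has one, because $\theta\in\mathcal D$. Projecting $y$ onto $u^\perp$ defines the inverse $\mathcal G_\lambda$ on $\mathcal S\cap u^\perp$. By these formulas, it is as regular in $\lambda$ as $u$ is.

Next, we have the identity

$$(h_\lambda-E(\lambda))u_{\lambda'}=[E(\lambda')-E(\lambda)-(\lambda'-\lambda)\Delta]u_{\lambda'}.$$

Pair it with $u_\lambda$, apply $\mathcal G_\lambda$ to it, and let $\lambda'\to\lambda$. This gives

$$\partial_\lambda E=\langle u,\Delta u\rangle,\qquad\partial_\lambda u=-\mathcal G_\lambda(\Delta-\partial_\lambda E)u .$$

The right sides are as regular as $u$. By induction, $u$, $E$ and $\mathcal G_\lambda$ are $C^\infty$.

**Property 3.** This is the argument of Jitomirskaya and Kachkovskiy [20]. The eigenvectors $u_{\theta+\beta l,\lambda}(\cdot-l)$ have distinct rotation numbers, so they are orthonormal. Bessel's inequality gives

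$$\sum_l|u_{\theta+\beta l,\lambda}(-l)|^2\le1 .$$

The $\theta$-average of the left side is $\langle\|u_{\theta,\lambda}\|^2\rangle_\theta=1$. Equality therefore holds for almost every $\theta$, and $\delta_0$ lies in the closed span.
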